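\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\hm}{\mathfrak{hm}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\sG}{\mathsf{G}}
\newcommand{\res}{\mathord{\upharpoonright}}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\suc}{succ}

\begin{document}

\title[Homogeneity numbers and Ramsey chains]{Homogeneity numbers, Ramsey chains
and convex covers of planar sets}
\author{Claude}
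\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine when the homogeneity numbers of two self-similar continuous pair
colorings can be forced to equal $\aleph_1$ and $\aleph_2$. The criterion is a
Ramsey property of their finite subgraphs, and the forcing conditions are trees
whose splitting nodes carry finite graphs, as in the work of Dobrinen and Wang on
inverse limit structures. It follows that there are continuum many homogeneity
numbers any two of which can be separated, although at most two uncountable values
occur in any one model. We also prove in ZFC that the convexity number of a closed
subset of the plane is countable, $\hm(c_{\min})$, or $2^{\aleph_0}$. This gives a
negative answer to the question of Geschke, Goldstern and Kojman whether
$\hm(c_{\max})$ is such a number.
\end{abstract}

\maketitle

\section{Introduction}

The Ramsey theory of continuous colorings goes back to Galvin, who showed that a
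continuous $2$-coloring of the pairs of reals is constant on the pairs from some
perfect set, and to Blass \cite{Bl}, who treated $n$-element sets. One may go on to
ask how many monochromatic sets are needed to exhaust the space. In this paper a
\emph{coloring} is a continuous map $c:[X]^2\to2$, where $X$ is a Polish space. A
subset of $X$ is \emph{homogeneous} if $c$ is constant on its pairs. The
\emph{homogeneity number} $\hm(c)$ is the least number of homogeneous sets that
cover $X$. Closures of homogeneous sets are homogeneous.

These numbers first arose in convex geometry. The \emph{convexity number}
$\gamma(S)$ of a set $S\subseteq\R^2$ is the least number of convex sets whose union
is $S$. A triple of points of $S$ is \emph{defective} if its convex hull is not
contained in $S$. A \emph{$3$-clique} is a subset of $S$ all of whose three-element
subsets are defective. We write $\mathfrak c$ for $2^{\aleph_0}$, and perfect sets
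are nonempty.

\begin{theorem}[Geschke--Kojman--Kubi\'s--Schipperus \cite{GKKS}]\label{thm.GKKS}
If $S\subseteq\R^2$ is closed and $\gamma(S)$ is uncountable, then either $S$
contains a perfect $3$-clique, in which case $\gamma(S)=\mathfrak c$, or
$\gamma(S)=\hm(c)$ for some coloring $c$. In the iterated Sacks model, every
coloring $c$ satisfies $\hm(c)\le\aleph_1<\mathfrak c$.
\end{theorem}

For distinct sequences $x,y$, let $\Delta(x,y)$ be the first coordinate at which
they differ. The coloring $c_{\min}$ of $2^\omega$ assigns to $\{x,y\}$ the parity
of $\Delta(x,y)$. The coloring $c_{\max}$ of $\prod_n(n+1)$ records whether
$x(\Delta(x,y))$ and $y(\Delta(x,y))$ are adjacent in the Rado graph on $\omega$.
Let $\mathfrak d$ be the dominating number. Every analytic set is a union of
$\mathfrak d$ compact sets.

\begin{theorem}[Geschke--Goldstern--Kojman \cite{GGK}]\label{thm.GGK}
We have $\mathfrak d\le\hm(c_{\min})\le\hm(c_{\max})\le\mathfrak c\le
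\hm(c_{\min})^+$. Every uncountable homogeneity number equals $\hm(c_{\min})$ or
$\hm(c_{\max})$, and it is consistent that $\hm(c_{\min})<\hm(c_{\max})$.
\end{theorem}

Two problems remain. First, Theorem \ref{thm.GGK} describes each model separately.
It does not say how many homogeneity numbers there are up to provable equality, or
which pairs of them can be separated. Second, the concluding section of \cite{GGK}
asks whether $\hm(c_{\max})$ is the convexity number of a closed planar set.

Geschke \cite{Ge13} went on to study colorings through their finite induced
subgraphs and through inverse limits of finite graphs. Huber, Geschke and Kojman
\cite{HGK} proved a partition theorem for the universal inverse limit, Zheng
\cite{Zh} derived it from topological Ramsey spaces, and Dobrinen and Wang \cite{DW}
extended it to Ramsey classes of ordered binary structures. We take the following
idea from \cite{DW}. Place the members of a Ramsey class on the successor sets of a
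tree. Admit those subtrees in which every member still occurs above every node. To
obtain a homogeneous splitting node of a given shape, apply the Ramsey property at a
node of a larger shape. We use such subtrees as forcing conditions.

To state the results we need some notation. Graphs are finite and nonempty, and
``contains'' always refers to induced subgraphs. We regard a coloring as an infinite
graph whose edges are the pairs of color $1$. Its \emph{age} is the class of graphs
that it contains. A graph is \emph{homogeneous} if it is complete or edgeless, and
$\overline G$ is the complement of $G$.

\begin{definition}
A \emph{substitution class} is a class of graphs that includes both graphs on two
vertices and is closed under isomorphism, induced subgraphs, and substitution of one
member for a vertex of another. A coloring is \emph{self-similar} if all nonempty
open sets have the same age.
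\end{definition}

Each substitution class $\cD$ is the age of a self-similar coloring, and all such
colorings have the same homogeneity number, denoted $\hm(\cD)$ (Section 2). The
smallest substitution class is the class $\cP$ of graphs not containing the
four-vertex path $P_4$ \cite{Se}. The largest is the class $\cG$ of all graphs.
These two give $\hm(c_{\min})$ and $\hm(c_{\max})$.

\begin{definition}
Write $G\to_{\cD}F$ if for every $H\in\cD$ with the same vertex set as $G$ there is
a set of vertices that is homogeneous in $H$ and induces a copy of $F$ in $G$. A
\emph{Ramsey chain over $\cD$} is a sequence $(F_\ell)_{\ell<\omega}$ of graphs such
that $F_0$ is not homogeneous and $F_{\ell+1}\to_{\cD}F_\ell$ for all $\ell$.
\end{definition}

In this paper we prove the following three theorems.

\begin{theorem}\label{thm.A}
For substitution classes $\cC$ and $\cD$, the following are equivalent.
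\begin{enumerate}
\item There is a Ramsey chain over $\cD$ consisting of members of $\cC$.
\item In some forcing extension, $\hm(\cD)=\aleph_1$ and $\hm(\cC)=\aleph_2$.
\item In some forcing extension, $\hm(\cD)<\hm(\cC)$ and $\hm(\cD)<\aleph_\omega$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm.B}
There are substitution classes $\cA_a$, for $a\subseteq\{8,9,10,\dots\}$, such that
$\hm(\cA_a)\le\hm(\cA_b)$ holds in every forcing extension if and only if
$a\subseteq b$. Moreover, for every substitution class $\cD\ne\cG$, some forcing
extension satisfies $\hm(\cD)<\hm(c_{\max})$.
\end{theorem}

Since there are only continuum many colorings up to isomorphism, the number of
inequivalent homogeneity numbers is thus as large as possible.

\begin{theorem}\label{thm.C}
Let $S\subseteq\R^2$ be closed with $\gamma(S)$ uncountable. If $S$ contains a
perfect $3$-clique then $\gamma(S)=\mathfrak c$, and otherwise
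$\gamma(S)=\hm(c_{\min})$. Consequently, for every closed $S\subseteq\R^2$ there is
a forcing extension in which $\gamma(S)\ne\hm(c_{\max})$.
\end{theorem}

\section{Substitution classes and tree colorings}

The reductions in this section are essentially those of \cite{GGK} and \cite{Ge13}.
We prove them in the form needed later. A \emph{tree} is a nonempty finitely
branching subtree of $\omega^{<\omega}$ without terminal nodes. We write $[T]$ for
its set of branches, $\suc_T(t)$ for the set of immediate successors of $t$, and
$T_t$ for the subtree of nodes comparable with $t$. The \emph{stem} of $T$ is its
first splitting node.

\begin{definition}
Suppose that a graph $G_t$ on $\suc_T(t)$, called the \emph{node graph} at $t$, is
given for each $t\in T$. The associated \emph{tree coloring} of $[T]$ makes $x$ and
$y$ adjacent if and only if $x\res(n+1)$ and $y\res(n+1)$ are adjacent in
$G_{x\res n}$, where $n=\Delta(x,y)$.

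Given a substitution class $\cD$, list its members up to isomorphism as
$(D_n)_{n<\omega}$, each infinitely often. Let $c_{\cD}$ be the tree coloring whose
node graphs at level $n$ are copies of $D_n$, and put $\hm(\cD)=\hm(c_{\cD})$.
\end{definition}

A nonempty closed set $Y\subseteq[T]$ is the set of branches of a subtree, so it
carries a tree coloring of its own. We speak of the \emph{node graphs of $Y$}. An
\emph{embedding} of colorings is a color-preserving injection. If $c$ embeds into
$d$, then $\hm(c)\le\hm(d)$.

\begin{lemma}\label{lem.embed}
Let $\cD$ be a substitution class.
\begin{enumerate}
\item A tree coloring with all node graphs in $\cD$ has age contained in $\cD$, and
it embeds into $c_{\cD}$.
\item If every nonempty open set of a coloring $c$ contains all members of $\cD$,
then $c_{\cD}$ embeds into $c$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The graph on a finite set of branches is obtained by substituting smaller such
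graphs into an induced subgraph of a node graph. So it lies in $\cD$, by induction.
Construct the embedding level by level. The finitely many node graphs at a given
level are all contained in $D_n$ for arbitrarily large $n$. Extend the current
images to such a level $n$, and map the successors accordingly.

(2) Choose nonempty open sets $U_t$, for $t$ in the tree of $c_{\cD}$, as follows.
Given $U_t$, find a copy of $D_{|t|}$ in it. Surround its vertices by disjoint open
sets of diameter less than $2^{-|t|}$, with closures inside $U_t$, so small that $c$
is constant between any two of them. Map $x$ to the point of
$\bigcap_nU_{x\res n}$.
\end{proof}

Thus $c_{\cD}$ is self-similar with age $\cD$. Applying both parts of the lemma to
$c_{\min}$ and to $c_{\max}$ gives $\hm(\cP)=\hm(c_{\min})$ and
$\hm(\cG)=\hm(c_{\max})$. Also $\hm(\cP)\le\hm(\cD)$ for every $\cD$. We shall often
use that a tree coloring with homogeneous node graphs has homogeneity number at most
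$\hm(\cP)$.

\begin{lemma}\label{lem.age}
If the age of a coloring $c$ is contained in the substitution class $\cD$, then
$\hm(c)\le\hm(\cD)$. Equality holds if $c$ is self-similar with age $\cD$.
\end{lemma}

\begin{proof}
The underlying space $X$ is a continuous one-to-one image of a closed subset of
$\omega^\omega$ \cite[Theorem 7.9]{Ke}, and $\mathfrak d\le\hm(\cD)$. So we may
assume that $X$ is a compact subset of $\omega^\omega$. By compactness there are
$0=g(0)<g(1)<\cdots$ such that, whenever $\Delta(x,y)<g(n)$, the color $c(x,y)$
depends only on $x\res g(n+1)$ and $y\res g(n+1)$.

Let $e(x,y)$ be the parity of the $n$ with $g(n)\le\Delta(x,y)<g(n+1)$. This is a
tree coloring with homogeneous node graphs, so $\hm(\cP)$ closed $e$-homogeneous
sets cover $X$. Let $Y$ be one of them, of color $i$. If we keep only the levels
$g(n)$ with $n\equiv i\pmod2$, then $c$ becomes a tree coloring on $Y$. Its node
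graphs lie in the age of $c$. By Lemma \ref{lem.embed}(1), $\hm(\cD)$ homogeneous
sets cover $Y$. The last assertion follows from Lemma \ref{lem.embed}(2).
\end{proof}

\section{Ramsey chains}

Observe that $G\to_{\cD}F$ implies that $G$ contains $F$. Hence each term of a
Ramsey chain contains all earlier terms.

\begin{definition}
A class $\cC$ of graphs is \emph{pair-Ramsey} if for each $B\in\cC$ there is
$C\in\cC$ with the following property. For every $2$-coloring of the pairs of
vertices of $C$, some copy of $B$ in $C$ has all its edges of one color and all its
non-edges of one color.
\end{definition}

\begin{example}\label{ex.all}
The class $\cG$ is pair-Ramsey. This follows by applying the Ramsey theorem for
ordered graphs \cite{AH,NR77} once to edges and once to non-edges.
\end{example}

\begin{lemma}\label{lem.chain}
Let $\cC$ be pair-Ramsey and let $\cD$ be a substitution class. If $F_0\in\cC$ and
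neither $F_0$ nor $\overline{F_0}$ is in $\cD$, then $F_0$ begins a Ramsey chain
over $\cD$ consisting of members of $\cC$.
\end{lemma}

\begin{proof}
The graph $F_0$ is not homogeneous, since it is not in $\cD$. Let $F_{\ell+1}\in\cC$
witness the pair-Ramsey property for $F_\ell$. A graph $H\in\cD$ on the vertices of
$F_{\ell+1}$ is a $2$-coloring of pairs. So on some copy of $F_\ell$ it is complete,
edgeless, equal to that copy, or equal to its complement. The last two cases would
put $F_0$ or $\overline{F_0}$ in $\cD$.
\end{proof}

Let $C_n$ be the cycle of length $n$. For $a\subseteq\{8,9,\dots\}$, let $\cA_a$ be
the class of graphs that contain no $\overline{C_n}$ with $n\ge8$ and $n\notin a$.
For $n\ge5$ the graph $\overline{C_n}$ cannot be obtained by a nontrivial
substitution, so $\cA_a$ is a substitution class. The next proof is the partite
construction of Ne\v set\v ril and R\"odl \cite{NR81}, applied to non-edges as well
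as edges.

\begin{lemma}\label{lem.antihole}
Each class $\cA_a$ is pair-Ramsey.
\end{lemma}

\begin{proof}
Fix $B\in\cA_a$, and let $C\in\cG$ be given for $B$ by Example \ref{ex.all}. A
\emph{picture} is a graph $Z$ with a homomorphism $\pi:Z\to C$. A pair of vertices
of $Z$ is \emph{faithful} if it is an edge, or if it projects onto a non-edge of $C$
consisting of two distinct vertices. Let $Z_0\in\cA_a$ be the disjoint union of all
copies of $B$ in $C$, with the natural projection.

List the pairs of vertices of $C$ as $e_1,\dots,e_m$. Given $Z_{j-1}$, let $R_0$ be
the bipartite graph that it induces on $\pi^{-1}[e_j]$. Choose a bipartite picture
$R$ over $e_j$ such that every $2$-coloring of its faithful pairs is constant on the
faithful pairs of some side-preserving induced copy of $R_0$. If $e_j$ is an edge,
$R$ exists by the induced Ramsey theorem for bipartite graphs \cite{NR81}. Otherwise
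take $R$ edgeless and use the Ramsey theorem for complete bipartite graphs. Form
$Z_j$ by extending each side-preserving induced copy of $R_0$ in $R$ to a copy of
$Z_{j-1}$. Use new vertices for each extension, and add no further edges.

\begin{claim}
If $Z_{j-1}\in\cA_a$, then $Z_j\in\cA_a$.
\end{claim}

\begin{proof}
Let $F$ be a copy of $\overline{C_n}$ in $Z_j$, with $n\ge8$. Independent sets of
$F$ have at most two vertices, so $F\cap R$ has at most four. The remaining part
$F\setminus R$ has at least four vertices. It is connected, since $C_n$ has no
subgraph $K_{1,3}$ or $K_{2,2}$. Hence it lies in a single attached copy of
$Z_{j-1}$. Each vertex of $F\cap R$ has only two non-neighbors in $F$, so it has a
neighbor in $F\setminus R$ and belongs to the same copy. Therefore $Z_{j-1}$
contains $\overline{C_n}$.
\end{proof}

Now color the pairs of $Z_m$. Descending from $j=m$ to $j=1$, we find a copy of
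$Z_0$, respecting projections, in which the color of a faithful pair depends only on
its projection. This induces a coloring of the pairs of $C$, with arbitrary values
where none is prescribed. Take a copy of $B$ in $C$ on whose edges, and on whose
non-edges, this coloring is constant. The corresponding summand of $Z_0$ is as
required.
\end{proof}

\section{Iterated forcing with rich trees}

Throughout this section CH holds, $\cD$ is a substitution class, and
$(F_\ell)_{\ell<\omega}$ is a Ramsey chain over $\cD$. Let $T^*$ be a tree whose
node graphs at level $n$ are copies of $F_n$, and let $c^*$ be its tree coloring.
The following is the analogue of the $F_{\max}$-trees of \cite{DW}.

\begin{definition}
A subtree $T\subseteq T^*$ is \emph{rich} if for all $s\in T$ and $\ell<\omega$
there is $t\supseteq s$ in $T$ such that the graph on $\suc_T(t)$ contains $F_\ell$.
Let $\bQ$ be the set of rich trees, ordered by inclusion. Let $\bP_\alpha$, for
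$\alpha\le\omega_2$, be the countable support iteration of $\bQ$ of length $\alpha$.
\end{definition}

The usual fusion argument shows that $\bQ$ satisfies Axiom A. We use the standard
facts about such iterations \cite{Ab,BL}: $\bP_{\omega_2}$ preserves cardinals and
forces $\mathfrak c\le\aleph_2$, and any $\aleph_1$ reals of the final model lie in
one intermediate model $V[\sG_\xi]$, $\xi<\omega_2$. Coordinate $\xi$ adds a branch
$g_\xi$ of $T^*$. A condition $p$ belongs to $\sG_\alpha$ if and only if
$g_\xi\in[p(\xi)]$ for all $\xi<\alpha$.

\begin{lemma}\label{lem.large}
$\bP_{\omega_2}$ forces $\hm(c^*)=\aleph_2$.
\end{lemma}

\begin{proof}
Any $\aleph_1$ closed homogeneous sets are coded in some $V[\sG_\xi]$. Let $Y$ be
one of them. Each $T\in\bQ$ has a node whose successors carry both an edge and a
non-edge. Some such successor $u$ is not an initial segment of a point of $Y$, and
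then $T_u$ forces $g_\xi\notin Y$. By density, $g_\xi$ lies in none of the given
sets.
\end{proof}

We next set up fusion in $\bP_\alpha$. Conditions $p,p'$ \emph{agree below $\xi$} if
$p\res\xi=p'\res\xi$ as sequences of names. We put $\Delta(p,p)=\alpha$. If several
conditions agree below $\xi$, we may replace their common restriction by any
stronger one in all of them at once. This will be done without comment.

\begin{definition}
(1) A \emph{system} is a finite nonempty set $\Sigma\subseteq\bP_\alpha$ such that,
for distinct $p,p'\in\Sigma$ and $\xi=\Delta(p,p')$, the condition $p\res\xi$ forces
that $p(\xi)$ and $p'(\xi)$ have incomparable stems.

(2) A system $\Sigma'$ \emph{refines} $\Sigma$ if every $p'\in\Sigma'$ extends a
member of $\Sigma$, its \emph{parent}, and the following holds for all
$\xi\le\alpha$. If $p\in\Sigma$ agrees below $\xi$ with the parent of
$p'\in\Sigma'$, then $p$ has a child that agrees below $\xi$ with $p'$.

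(3) An \emph{$\ell$-fan at $\xi$} is a family $(p_u)_{u\in A}$ of conditions
agreeing below $\xi$ such that $A$ is a copy of $F_\ell$ in a node graph of $T^*$,
and the common restriction forces, for each $u\in A$, that the stem of $p_u(\xi)$
extends $u$.

(4) A refinement $\Sigma'$ of $\Sigma$ is an \emph{$\ell$-splitting at $\xi$} if
each member of $\Sigma'$ belongs to an $\ell$-fan at $\xi$ whose members all lie in
$\Sigma'$ and have the same parent.
\end{definition}

Distinct restrictions to $\xi$ of members of a system are incompatible. In
particular, parents are unique. Refinement is transitive.

\begin{lemma}\label{lem.shrink}
Let $\Sigma$ be a system, $p\in\Sigma$ and $r\le p$. In each $p'\in\Sigma$, replace
the part below $\Delta(p,p')$ by the corresponding part of $r$. The result is a
system refining $\Sigma$, in which $p$ has become $r$ and all values of $\Delta$ are
unchanged.
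\end{lemma}

\begin{proof}
Each new condition extends the old one. Let $p'\ne p''$ and $\xi=\Delta(p',p'')$. If
$\Delta(p,p')=\Delta(p,p'')$, this ordinal is at most $\xi$. So the new conditions
agree below $\xi$ and are unchanged at $\xi$. Otherwise, say,
$\xi=\Delta(p,p')<\Delta(p,p'')$. Then the new conditions both restrict to
$r\res\xi$, and their values at $\xi$ are $p'(\xi)$ and $r(\xi)$. The latter is
forced to be a subtree of $p(\xi)=p''(\xi)$. In both cases the stems remain
incomparable. The refinement property follows since $\Delta$ is preserved.
\end{proof}

We call this operation \emph{shrinking $p$ to $r$}. Finitely many shrinkings move
all members of a system into a given dense open set. An $\ell$-splitting at $\xi$
remains one after shrinking.

\begin{lemma}\label{lem.fusion}
Let $\Sigma_0=\{p\}$, and let $\Sigma_{n+1}$ be an $n$-splitting of $\Sigma_n$ at
$\xi_n$ for each $n$. Suppose that every ordinal in the union $D$ of the supports of
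all these conditions equals $\xi_n$ for infinitely many $n$. Then some $q\le p$
forces that the generic filter meets every $\Sigma_n$.
\end{lemma}

\begin{proof}
We define $q$, with support $D$, by recursion. We maintain that $q\res\xi$ forces
each of the sets
\[
\Sigma_n^\xi=\{r\in\Sigma_n: r\res\xi\in\sG_\xi\}
\]
to be nonempty. This persists at limit ordinals because $\Sigma_n$ is finite, and
there is nothing to do at coordinates outside $D$.

Let $\xi\in D$, and work in $V[\sG_\xi]$ with $q\res\xi\in\sG_\xi$. The members of
$\Sigma_n^\xi$ agree below $\xi$. Each member of $\Sigma_{n+1}^\xi$ has its parent
in $\Sigma_n^\xi$. By the definition of refinement, each member of $\Sigma_n^\xi$
therefore has a child in $\Sigma_{n+1}^\xi$. Let $\cT_n$ be the finite set of trees
$r(\xi)$ with $r\in\Sigma_n^\xi$. Let $q(\xi)$ consist of all initial segments of
stems of members of $\bigcup_n\cT_n$.

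To see that $q(\xi)$ is rich, take $T\in\cT_n$ and $\ell<\omega$. Choose
$m\ge n,\ell$ with $\xi_m=\xi$. Then $T$ has a subtree $r(\xi)$ with
$r\in\Sigma_m^\xi$, and $r$ has an $m$-fan of children in $\Sigma_{m+1}^\xi$. This
fan puts into $q(\xi)$ a copy of $F_m$, and hence of $F_\ell$, among the successors
of a node extending the stem of $T$.

Finally, $q(\xi)\subseteq\bigcup\cT_n$ for every $n$. So $q(\xi)$ forces $g_\xi$ to
be a branch of a member of $\cT_n$, which gives $\Sigma_n^{\xi+1}\ne\emptyset$. The
case $n=0$ shows that $q\le p$.
\end{proof}

In the next proof the Ramsey chain is applied at the last coordinate on which a real
depends. Splittings at earlier coordinates are made homogeneous by means of later
ones, a device that comes from the analysis of the Sacks model in \cite{GKKS} and is
also used in \cite{GGK}.

\begin{lemma}\label{lem.cover}
$\bP_{\omega_2}$ forces that every point of the space of $c_{\cD}$ lies in a closed
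homogeneous set coded in $V$.
\end{lemma}

\begin{proof}
Let $\dot x$ name such a point, and fix a condition. Let $\alpha$ be least such that
some extension of this condition forces $\dot x\in V[\sG_\alpha]$. If $\alpha=0$, a
singleton suffices. Otherwise we may assume that $\dot x$ is a $\bP_\alpha$-name and
work in $\bP_\alpha$, below a condition $p$ that forces $\dot x\notin V[\sG_\xi]$
for all $\xi<\alpha$.

Two conditions are \emph{separated} if they force incomparable nodes $s,s'$ to be
initial segments of $\dot x$. Since $c_{\cD}$ is a tree coloring, it has a constant
value $i$ between the branches through $s$ and those through $s'$. We then say that
the conditions are \emph{$i$-separated}. This property passes to extensions.

\begin{claim}\label{cl.sep}
Let $\xi<\alpha$. Finitely many extensions of $p$ that agree below $\xi$, not
necessarily distinct, can be strengthened to pairwise separated conditions that
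agree below $\xi$.
\end{claim}

\begin{proof}
First, every $q\le p$ has two separated extensions that agree below $\xi$. If not,
then $q$ forces $\dot x$ to be the union of all $s$ such that some $q'\le q$ with
$q'\res\xi\in\sG_\xi$ forces $s\subseteq\dot x$. This union lies in $V[\sG_\xi]$, a
contradiction.

It now suffices to treat two conditions $q_1,q_2$ at a time. Take two extensions of
$q_1$ that agree below $\xi$ and force incomparable initial segments $s,s'$. Give
$q_2$ their common restriction, and strengthen it to decide $\dot x$ beyond the
lengths of $s$ and $s'$. It is then separated from one of the two extensions.
\end{proof}

\begin{claim}\label{cl.color}
After strengthening $p$, there is $i<2$ such that the following hold for all
$q\le p$.
\begin{enumerate}
\item[(a)] For all $\xi<\alpha$ and $N<\omega$, there are $N$ pairwise $i$-separated
extensions of $q$ that agree below $\xi$.
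\item[(b)] If $\alpha=\beta+1$, then for every $\ell$ there is an $\ell$-fan at
$\beta$ consisting of pairwise $i$-separated extensions of $q$.
\end{enumerate}
\end{claim}

\begin{proof}
It is enough to prove (a) for $N=2$. Indeed, we can then repeatedly replace one
condition by two extensions.

Suppose $\alpha$ is a limit. If (a) with $N=2$ fails for $i=0$, as witnessed by $q$
and $\xi_0$, replace $p$ by $q$. Claim \ref{cl.sep}, applied at $\max(\xi,\xi_0)$,
then gives (a) for $i=1$.

Suppose $\alpha=\beta+1$, and fix $q\le p$ and $\ell$. Strengthen $q\res\beta$ to
decide a copy $A$ of $F_{\ell+1}$ among the successors of a node of $q(\beta)$.
Passing to the trees $q(\beta)_u$, for $u\in A$, gives an $(\ell+1)$-fan. By Claim
\ref{cl.sep} we may assume that its members are pairwise separated. The $1$-separated
pairs form a graph $H$ on $A$. This graph is in the age of $c_{\cD}$, so $H\in\cD$.
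Since $F_{\ell+1}\to_{\cD}F_\ell$, some $\ell$-subfan is pairwise $0$-separated or
pairwise $1$-separated. If (b) fails for $i=0$, as witnessed by $q$ and $\ell_0$,
replace $p$ by $q$. The second alternative then always occurs for $\ell\ge\ell_0$,
so (b) holds for $i=1$. Finally, (b) implies (a) for $N=2$.
\end{proof}

Call a system \emph{good} if its members extend $p$ and are pairwise $i$-separated.

\begin{claim}\label{cl.split}
For all $\xi<\alpha$ and $\ell<\omega$, every good system $\Sigma$ has a good
$\ell$-splitting at $\xi$.
\end{claim}

\begin{proof}
Suppose first that $\alpha=\xi+1$. For each $q\in\Sigma$ in turn, take a fan below
$q$ as in Claim \ref{cl.color}(b), and shrink $q$ by giving it the common restriction
of this fan. These steps change no condition at coordinate $\xi$. At the end, replace
each $q$ by its fan, using the current restriction $q\res\xi$. The result is as
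required.

Now suppose $\xi+1<\alpha$. Let $N$ be the number of vertices of $F_\ell$. Let
$\eta<\alpha$ be the maximum of $\xi+1$ and the ordinals $\Delta(q,q')$ for distinct
$q,q'\in\Sigma$. For each $q\in\Sigma$ in turn, take $N$ pairwise $i$-separated
extensions of $q$ that agree below $\eta$. Record their parts $e_q^1,\dots,e_q^N$ on
$[\eta,\alpha)$, and shrink $q$ by giving it their common restriction. These steps
change no condition at or above $\eta$.

Divide $\Sigma$ into \emph{blocks} according to agreement below $\xi+1$. By further
shrinkings that affect only coordinates below $\xi$, arrange the following. For each
block, the common restriction $q\res\xi$ decides a copy $\{u_1,\dots,u_N\}$ of
$F_\ell$ among the successors of a node of the common tree $q(\xi)$. Replace each
$q$ in the block by the conditions
\[
q_j=(q\res\xi)^\frown\langle q(\xi)_{u_j}\rangle^\frown
(q\res(\xi,\eta))^\frown e_q^j\qquad(1\le j\le N).
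\]
If $q,q'$ are in the same block and $j\ne k$, then $q_j$ and $q'_k$ first differ at
$\xi$, where their stems are incomparable. For every other pair of distinct new
conditions, the first difference is that of the parents, and the stems there remain
incomparable. So we have a system.

To check refinement, suppose that $q$ agrees below $\zeta$ with the parent $q'$ of
$q'_j$. Then $q_j$ agrees with $q'_j$ below $\zeta$: if $\zeta>\xi$ the parents are
in the same block, and if $\zeta>\eta$ they are equal. The children of each $q$ form
an $\ell$-fan at $\xi$, and they are pairwise $i$-separated by the choice of the
$e_q^j$. Children of different parents inherit $i$-separation.
\end{proof}

Using Claim \ref{cl.split} and the usual bookkeeping, construct good systems
$\Sigma_n$ as in Lemma \ref{lem.fusion}, with $\Sigma_0=\{p\}$. By shrinking, we may
assume that each $r\in\Sigma_n$ forces a node $s_r$ of length at least $n$ to be an
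initial segment of $\dot x$, and that these nodes witness the $i$-separations. Let
$Y$ be the set of branches that, for every $n$, pass through some $s_r$ with
$r\in\Sigma_n$. For large $n$, two distinct points of $Y$ pass through different
nodes $s_r$. So $Y$ is a closed homogeneous set of color $i$, coded in $V$. The
condition given by Lemma \ref{lem.fusion} forces $\dot x\in Y$.
\end{proof}

\begin{theorem}\label{thm.forcing}
$\bP_{\omega_2}$ forces $\hm(\cD)=\aleph_1$ and $\hm(c^*)=\mathfrak c=\aleph_2$.
\end{theorem}

\begin{proof}
By CH, only $\aleph_1$ closed sets are coded in $V$. Apply Lemmas \ref{lem.large}
and \ref{lem.cover}, and recall that $\hm(\cD)\ge\mathfrak d$.
\end{proof}

\section{Consistent inequalities between homogeneity numbers}

We now show that Ramsey chains are also necessary. Claim \ref{cl.thin} below is a
form of the inequality $\operatorname{cof}(\mathcal N)\le\hm(c_{\min})$ between the
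cofinality of the null ideal and the least homogeneity number (see \cite{Ge06}).

\begin{lemma}\label{lem.converse}
Let $\cC,\cD$ be substitution classes with $\hm(\cD)<\hm(\cC)$ and
$\hm(\cD)<\aleph_\omega$. Then there is a Ramsey chain over $\cD$ consisting of
members of $\cC$.
\end{lemma}

\begin{proof}
Put $\kappa=\hm(\cD)$. Since $\aleph_1\le\kappa<\aleph_\omega$, the family
$[\kappa]^{\aleph_0}$ has a cofinal subfamily of size $\kappa$. So, for large
$\theta$, there is $M\prec H(\theta)$ of size $\kappa$ such that
$\kappa+1\subseteq M$, $\cC,\cD,c_{\cC}\in M$, and every countable subset of $M$ is
included in a countable element of $M$. Here classes are identified with countable
sets of representatives. Every family of size at most $\kappa$ that belongs to $M$ is
a subset of $M$.

Fix a point $x$ of the space of $c_{\cC}$ that lies in no homogeneous set belonging
to $M$. A closed subset $Y$ of this space is \emph{relevant} if $x\in Y\in M$. A
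graph is \emph{persistent} if it is contained in a node graph of every relevant set.
Persistent graphs belong to $\cC$.

Some non-homogeneous graph is persistent. Otherwise, intersect two relevant sets that
witness the non-persistence of the two non-homogeneous graphs on three vertices. We
get a relevant set whose node graphs are all homogeneous. It is covered by $\kappa$
homogeneous sets belonging to $M$, contrary to the choice of $x$.

\begin{claim}\label{cl.thin}
Let $Y$ be relevant, and let $w\in M$ be a nondecreasing unbounded function from
$\omega$ to the positive integers. Then some relevant $Y'\subseteq Y$ has at most
$w(n)$ nodes of length $n+1$, for every $n$.
\end{claim}

\begin{proof}
Choose in $M$ a perfect set $P\subseteq2^\omega$ with at most $w(n)$ nodes of length
$n+1$. Give two distinct points $(x',y')$ and $(x'',y'')$ of $Y\times P$ color $0$
if $\Delta(y',y'')\le\Delta(x',x'')$, and color $1$ otherwise. Here $\Delta$ of equal
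sequences is $\infty$. After interleaving coordinates, this is a tree coloring with
homogeneous node graphs. So $Y\times P$ is covered by $\kappa$ closed homogeneous
sets belonging to $M$.

A homogeneous set of color $1$ has at most one point with first coordinate $x$. Since
$\kappa<\mathfrak c$, some point $(x,y)$ lies in a closed homogeneous set $Z\in M$ of
color $0$. On $Z$, the node $y'\res(n+1)$ determines $x'\res(n+1)$. Let $Y'$ be the
projection of $Z$.
\end{proof}

\begin{claim}
If $F$ is persistent, then $F'\to_{\cD}F$ for some persistent $F'$.
\end{claim}

\begin{proof}
Suppose not. In $M$, list the graphs $E$ with $E\to_{\cD}F$ as $(E_k)_{k\in I}$,
where $I\subseteq\omega$, with each isomorphism type occurring once. For each $k$,
some relevant set has no node graph containing $E_k$. By the covering property of
$M$, there is a family $(Y_{k,j})_{k\in I,\,j<\omega}\in M$ of closed sets such that
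no node graph of $Y_{k,j}$ contains $E_k$, and $x\in\bigcap_k\bigcup_jY_{k,j}$.

On this intersection, let $\varphi(x')(k)$ be the least $j$ with $x'\in Y_{k,j}$. The
graph of $\varphi$ is Borel, so it is a union of $\mathfrak d\le\kappa$ compact sets
belonging to $M$. Projecting one of them, we get a relevant $Y$ on which $\varphi$ is
continuous. For each $k$, let $n_k$ be least such that $x'\res n_k$ determines
$\varphi(x')(k)$ on $Y$. No node graph of $Y$ at a level $n\ge n_k$ contains $E_k$.

Each $E_k$ has at least two vertices, since the one-vertex graph is persistent. Let
$w(n)$ be the largest $m\le n+1$ such that $n_k\le n$ whenever $E_k$ has at most $m$
vertices. Apply Claim \ref{cl.thin} to get $Y'\subseteq Y$. A node graph $G_t$ of
$Y'$ has at most $w(|t|)$ vertices, so it is not isomorphic to any $E_k$. Hence we can
choose, in $M$, graphs $H_t\in\cD$ on the successor sets of $Y'$ such that no set
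homogeneous in $H_t$ induces $F$ in $G_t$.

The tree coloring of $Y'$ given by the $H_t$ has homogeneity number at most $\kappa$.
So some relevant $Y''\subseteq Y'$ is homogeneous for it. No node graph of $Y''$ with
respect to $c_{\cC}$ contains $F$. This contradicts the persistence of $F$.
\end{proof}

Starting from a persistent non-homogeneous graph and applying the last claim
repeatedly, we obtain the chain.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.A}]
Assume (1). Force CH without adding reals, and apply Theorem \ref{thm.forcing}. By
Lemma \ref{lem.embed}(1) we have $\hm(c^*)\le\hm(\cC)$, so (2) holds. Clearly (2)
implies (3). If (3) holds, then Lemma \ref{lem.converse} gives a Ramsey chain in the
extension. The finite initial segments of potential chains form a countable tree in
$V$, and ill-foundedness is absolute. So (1) holds.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.B}]
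If $a\subseteq b$, then $\cA_a\subseteq\cA_b$, and Lemma \ref{lem.age} applies in
every extension. Suppose $n\in a\setminus b$, and let $F_0$ be the disjoint union of
$\overline{C_n}$ and $C_n$. For $m\ge8$, the graph $\overline{C_m}$ is connected and
contains a triangle, and it is contained in $\overline{C_n}$ only if $m=n$. So
$F_0\in\cA_a$. Both $F_0$ and $\overline{F_0}$ contain $\overline{C_n}$, so neither
is in $\cA_b$. By Lemmas \ref{lem.chain} and \ref{lem.antihole} and Theorem
\ref{thm.A}, some extension satisfies $\hm(\cA_b)<\hm(\cA_a)$.

If $G\notin\cD$, argue in the same way with $\cC=\cG$, taking for $F_0$ the disjoint
union of $G$ and $\overline G$.
\end{proof}

\section{Exact convexity numbers of closed subsets of the plane}

In this section $S\subseteq\R^2$ is closed and contains no perfect $3$-clique. We
prove that $\gamma(S)\le\hm(c_{\min})$ by reducing the problem to a coloring that
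does not contain $P_4$. The use of a kernel and of a coloring by the sides of
segments follows \cite{GKKS}; the new point is the restriction on the age.

Points outside $S$ are called \emph{holes}. Since the set of holes is open,
defectiveness is an open property of triples. A subset of $S$ is \emph{small} if it
is covered by $\hm(c_{\min})$ convex subsets of $S$. Let $K$ be the closed set
obtained by removing from $S$ all small relatively open sets. Then $S\setminus K$ is
small, and no nonempty relatively open subset of $K$ is small. We assume that
$K\ne\emptyset$ and work toward a contradiction.

\begin{lemma}\label{lem.kernel}
\begin{enumerate}
\item $K$ is disjoint from the interior of $S$.
\item Every line is nowhere dense in $K$. In particular, $K$ is perfect.
\item There are open sets $U,U_1,\dots,U_m$, each meeting $K$, with the following
property. For all distinct $x,y\in K\cap U$ there is $j$ such that
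$\conv\{x,y,z\}\subseteq S$ for every $z\in K\cap U_j$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Discs contained in $S$ are small.

(2) Let $L$ be a line. A perfect subset of the boundary of $S\cap L$ in $L$ would be
a $3$-clique, so this boundary is countable. Hence $S\cap L$ is a countable union of
points and intervals, and is small.

(3) Suppose not. Consider disjoint open discs $V_0,\dots,V_m$ meeting $K$, with
$m\ge1$, such that any three points of $K$ from three different discs form a
defective triple. There are distinct $x,y\in K\cap V_0$ and points
$z_j\in K\cap V_j$, for $1\le j\le m$, such that all the triples $x,y,z_j$ are
defective. Sufficiently small discs around $x,y,z_1,\dots,z_m$ then form another such
family, with closures inside the old discs. Start with two discs and keep splitting
each disc in turn, with diameters tending to $0$. The limit set is a perfect
$3$-clique.
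\end{proof}

Given $r>0$, call a pair $x,y$ \emph{low} if $S$ contains all points $p-(0,\rho)$
with $p\in[x,y]$ and $0\le\rho\le r$. Call it \emph{high} if $S$ contains all the
corresponding points $p+(0,\rho)$. Both conditions are closed. Every point of a
triangle lies vertically below one of its sides and vertically above one of its
sides. By Carath\'eodory's theorem we therefore have:
\begin{enumerate}
\item[$(*)$] If $Y\subseteq S$ has diameter less than $r$, and all its pairs are low
or all its pairs are high, then $\conv Y\subseteq S$.
\end{enumerate}

\begin{lemma}\label{lem.lowhigh}
After a rotation of the plane, there are $r>0$ and an open disc $V$ of diameter less
than $r$, meeting $K$, such that every pair of distinct points of $K\cap V$ has slope
in $(-1,1)$ and is low or high.
\end{lemma}

\begin{proof}
Fix a countable base of open arcs of the circle of directions. For a basic arc $A$
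and $\rho>0$, let $K(A,\rho)$ be the closed set of those $x\in K$ such that
$x+\lambda u\in S$ for all $u\in A$ and $0\le\lambda\le\rho$. Let $O_A$ be the union,
over $\rho>0$, of the interiors in $K$ of these sets. By the Baire category theorem,
there is $o\in K\cap U$ that lies on the boundary in $K$ of no $O_A$.

Call a direction $u$ \emph{clean} if $o\in O_A$ for some basic arc $A\ni u$, and
\emph{dirty} otherwise. If $u$ is dirty and $A\ni u$ is basic, then a neighborhood of
$o$ misses $O_A$. So comeager many points $x\in K$ near $o$ have holes arbitrarily
close to them in directions from $A$.

A \emph{limit direction} is a limit of directions of vectors $y_n-x_n$, where
$x_n\ne y_n$ are points of $K$ converging to $o$. Limit directions exist, and they
come in antipodal pairs. They are dirty, since otherwise $y_n$ would be interior to
$S$ for large $n$. Rotate the plane so that $(1,0)$ is a limit direction, and let $L$
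be the horizontal line through $o$. The next two claims also hold with up and down
interchanged.

\begin{claim}\label{cl.dirty}
Let $u$ be a dirty direction pointing strictly upward, and let $z\in S$ lie above $L$
and off the line $o+\R u$. Then there are $\varepsilon>0$, a neighborhood $W$ of $o$
and a comeager set $W'\subseteq K\cap W$ such that $x,y,z$ is defective whenever
$x,y\in W'$ are distinct and have slope in $(-\varepsilon,\varepsilon)$.
\end{claim}

\begin{proof}
The direction of $z-o$ divides the open upper half-circle into two open arcs, and $u$
lies in one of them. Choose a basic arc $A\ni u$ whose closure lies in the same arc.
Suppose that $x$ and $y$ are close to $o$, that $x$ is to the left of $y$, and that
their slope is small. Then $A$ lies within the angle of the triangle $xyz$ at $x$ in
the case of the right-hand arc, and within its angle at $y$ in the case of the
left-hand arc. If both $x$ and $y$ have arbitrarily close holes in directions from
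$A$, the triangle contains a hole.
\end{proof}

\begin{claim}\label{cl.clean}
Suppose that all strictly downward directions are clean. Then slopes of pairs from
$K$ tend to $0$ as the points tend to $o$. Moreover, if $z$ lies below $L$, there is
$r>0$ such that every pair $x,y\in K$ sufficiently close to $o$ with
$\conv\{x,y,z\}\subseteq S$ is low.
\end{claim}

\begin{proof}
A non-horizontal limit direction would give a dirty downward direction. This proves
the first assertion.

Choose $\varepsilon>0$ such that $z-o$ is interior to the cone
$\Gamma=\{(s,t):t\le-\varepsilon|s|\}$. The directions of $\Gamma$ form a compact set
of clean directions. So there is $r>0$ such that, for all $x\in K$ near $o$, the set
$S$ contains every point of $x+\Gamma$ within distance $2r$ of $x$. Take $x,y\in K$
so close to $o$ that $|x-y|<r$, their slope is in $(-\varepsilon,\varepsilon)$, and
$z$ lies in both $x+\Gamma$ and $y+\Gamma$. Consider a point at most $r$ vertically
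below $[x,y]$. If it lies in one of these two cones, it is in $S$. Otherwise it lies
in the triangle bounded by $[x,y]$ and the two cones, and this triangle is contained
in $\conv\{x,y,z\}$.
\end{proof}

We show that every non-horizontal direction is clean. By symmetry, suppose that $u$
is a dirty direction pointing strictly upward.

Assume first that some strictly downward direction $u'$ is dirty too. By Lemma
\ref{lem.kernel}(2), choose $z_j\in K\cap U_j$ off the lines $L$, $o+\R u$ and
$o+\R u'$. Apply Claim \ref{cl.dirty} to each $z_j$, using $u$ or $u'$ according to
its side of $L$. Since $(1,0)$ is a limit direction, there are distinct
$x,y\in K\cap U$, with arbitrarily small slope, in all the resulting comeager sets.
Then all the triples $x,y,z_j$ are defective, contrary to Lemma
\ref{lem.kernel}(3).

So all strictly downward directions are clean. Choose $z_j\in K\cap U_j$ off $L$ and
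$o+\R u$. By Claims \ref{cl.dirty} and \ref{cl.clean}, any two distinct points $x,y$
from a comeager subset of a neighborhood of $o$ in $K$ form a defective triple with
each $z_j$ above $L$. Hence $\conv\{x,y,z_j\}\subseteq S$ for some $z_j$ below $L$.
By Claim \ref{cl.clean}, such pairs are low for one fixed $r$, once the neighborhood
is small enough. Since lowness is closed, all pairs from a neighborhood of $o$ in $K$
are low. By $(*)$, some neighborhood of $o$ in $K$ is small, a contradiction.

Thus Claim \ref{cl.clean} applies both downward and upward. Choose
$z_j\in K\cap U_j$ off $L$. By Lemma \ref{lem.kernel}(3), a sufficiently small $r$
and a sufficiently small disc $V$ around $o$ are as required.
\end{proof}

Order $K\cap V$ by the first coordinate. If $x<w<y$ and the pair $x,y$ is low, then
$w$ lies on or above $[x,y]$, since otherwise $w$ would be interior to $S$. If the
pair is high, then $w$ lies on or below $[x,y]$.

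Let $X$ consist of those points of $K\cap V$ that are limits of $K\cap V$ from both
the left and the right. Only countably many points are omitted, so $X$ is a Polish
space dense in $K\cap V$. If $x<y$ are in $X$, then by Lemma \ref{lem.kernel}(2) some
point of $K\cap V$ between them is off the segment $[x,y]$. So no pair from $X$ is
both low and high. As both conditions are closed, we obtain a continuous coloring $c$
of $X$ by giving low pairs color $0$ and high pairs color $1$.

\begin{lemma}\label{lem.P4}
The coloring $c$ does not contain $P_4$.
\end{lemma}

\begin{proof}
If $x<w<y$ are not collinear, then $c(x,y)$ determines the way they turn: the slope
decreases at $w$ if $c(x,y)=0$, and increases if $c(x,y)=1$. Consider points of $X$
no three of which are collinear. We prove two facts.
\begin{enumerate}
\item[(i)] If $x_1<x_2<x_3<x_4$ and $c(x_1,x_3)=c(x_2,x_4)=i$, then $c(x_1,x_4)=i$.
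\item[(ii)] If $x<w<y$ and $c(x,w)=c(w,y)=i$, then $c(x,y)=i$.
\end{enumerate}
In (i), the triples $x_1,x_2,x_3$ and $x_2,x_3,x_4$ turn the same way. So the four
points form a convex or concave chain, and $x_1,x_2,x_4$ turns that way too. For
(ii), choose $w'\in X$ between $w$ and $y$, in general position with the other
points, and so close to $w$ that $c(x,w')=i$. Then apply (i) to $x<w<w'<y$.

Suppose that $x_1<x_2<x_3<x_4$ induce $P_4$. By continuity and Lemma
\ref{lem.kernel}(2), we may assume that no three of them are collinear. Each color
occurs on exactly three pairs, and no triple is homogeneous. By (ii), there is $i$
with
\[
c(x_1,x_2)=c(x_3,x_4)=i\quad\text{and}\quad c(x_2,x_3)=1-i.
\]
So exactly one of the pairs $x_1x_3$, $x_2x_4$, $x_1x_4$ has color $i$. If it is
$x_1x_3$ or $x_2x_4$, then (ii) gives $c(x_1,x_4)=i$ as well. If it is $x_1x_4$, then
(i) gives $c(x_1,x_4)=1-i$. Both cases are contradictory.
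\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.C}]
By Lemmas \ref{lem.age} and \ref{lem.P4}, the space $X$ is covered by
$\hm(\cP)=\hm(c_{\min})$ homogeneous sets. Their convex hulls lie in $S$ by $(*)$. So
$K\cap V$ is small, a contradiction. Therefore $K=\emptyset$, and
$\gamma(S)\le\hm(c_{\min})$ for every closed $S$ without a perfect $3$-clique. If
$\gamma(S)$ is uncountable, Theorems \ref{thm.GKKS} and \ref{thm.GGK} give the
reverse inequality. If $S$ has a perfect $3$-clique, each convex subset of $S$
contains at most two of its points, so $\gamma(S)=\mathfrak c$.

For the last assertion, note that containing a perfect $3$-clique is a
$\boldsymbol\Sigma^1_1$ property of a code for $S$, and hence is absolute. If $S$ has
this property, force CH and pass to the iterated Sacks model, where
$\hm(c_{\max})<\mathfrak c=\gamma(S)$. If not, pass to an extension in which
$\hm(c_{\min})<\hm(c_{\max})$, given by Theorem \ref{thm.B} or by \cite{GGK}. There
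$\gamma(S)<\hm(c_{\max})$.
\end{proof}

\begin{remark}
The hypothesis $\hm(\cD)<\aleph_\omega$ is used only to obtain the covering property
of $M$ in Lemma \ref{lem.converse}. We do not know whether it can be dropped from
Theorem \ref{thm.A}(3). It would also be interesting to have a criterion like Theorem
\ref{thm.A} for colorings that are not self-similar, and for continuous colorings of
triples.
\end{remark}

\end{document}
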